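# Generic residues and χ-independence for local curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kinjo and Koseki that the Gopakumar–Vafa invariants of a local curve, and the BPS cohomology of Higgs bundles, do not depend on the Euler characteristic. The proof does not use Ngô's support theorem, δ-regularity, the Maulik–Shen theorem, integrality theorems, Hall algebras or Calabi–Yau completions. The main point is that smoothness of the residue map for parabolic Higgs bundles forces every support of the logarithmic Hitchin map to contain an integral spectral curve.

## 1. Introduction

### 1.1. The theorem

Let $C$ be a smooth connected complex projective curve of any genus, with canonical bundle $K$. Fix $r\ge1$. For a vector bundle $V$ on $C$, a *$V$-Higgs bundle* is a vector bundle $E$ with a map $\eta:E\to E\otimes V$ such that $\eta\wedge\eta=0$. Equivalently, it is a compactly supported pure one-dimensional sheaf on $\operatorname{Tot}(V)$. Its slope is $\chi(E)/\operatorname{rk}E$. Write
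$$\mathfrak M_V^m\xrightarrow{\ p\ }M_V^m\xrightarrow{\ h\ }B_V=\bigoplus_{i=1}^rH^0(C,\operatorname{Sym}^iV)$$
for the stack of semistable objects of rank $r$ with $\chi(E)=m$, its good moduli space, and the Hitchin map $(E,\eta)\mapsto(\operatorname{tr}\eta^i)_i$.

Let $N$ be any rank two bundle with $\det N\cong K$, so that $X=\operatorname{Tot}(N)$ is a Calabi–Yau threefold. The stack $\mathfrak M_N^m$ has a canonical d-critical structure. An *orientation* is a square root of its virtual canonical bundle, and is called *Calabi–Yau* if that square root is trivial. Such an orientation exists and is unique up to isomorphism (Lemma 5.4). It determines a vanishing cycle sheaf $\varphi_{\mathfrak M_N^m}$, and hence the *BPS sheaf* [To]
$$\mathcal B_m={}^p\mathcal H^1\bigl(p_*\varphi_{\mathfrak M_N^m}\bigr).$$
All functors are derived. We suppress Tate twists, including half twists; none of those that occur depends on $m$.

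**Theorem 1.** *For all $m,m'\in\mathbb Z$ there is an isomorphism $h_*\mathcal B_m\cong h_*\mathcal B_{m'}$ in the derived category of monodromic mixed Hodge modules on $B_N$.*

This contains both χ-independence theorems of Kinjo and Koseki [KK]. Let $\mathrm{hc}$ be the Hilbert–Chow map.

**Corollary 2** (Toda's conjecture for local curves). *For every effective compact one-cycle $\gamma$ on $X$ of degree $r$ over $C$, the Laurent polynomial*
$$\sum_i\chi\bigl({}^p\mathcal H^i(\mathrm{hc}_*\mathcal B_m)|_\gamma\bigr)\,y^i$$
*is independent of $m$. Hence so are the local and global Gopakumar–Vafa invariants of $X$.*

**Corollary 3.** *Let $\mathcal{BPS}_{r,m}$ be the BPS sheaf on the Higgs moduli space $M_K^m$. For all $m,m'$ we have $h_*\mathcal{BPS}_{r,m}\cong h_*\mathcal{BPS}_{r,m'}$ as complexes of (monodromic) mixed Hodge modules. Thus BPS cohomology, with its Hodge structure and perverse filtration, is independent of $m$. If $\gcd(r,m)=1$, it is the ordinary cohomology of $M_K^m$, up to shift.*

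### 1.2. Previous proofs

For arbitrary $N$, the only proof I know is that of [KK]. Following ideas of Hitchin [Hi] and Maulik–Shen [MS2], it passes by vanishing cycles to Higgs bundles twisted by a line bundle of large degree. It then invokes three substantial theorems.

1. The Maulik–Shen theorem [MS1] on the intersection complex. This extends Ngô's support theorem [Ng] to singular spaces and uses the δ-inequalities of Chaudouard–Laumon [CL].
2. Cohomological integrality, deduced from Meinhardt's theorem [Me] by the method of Davison–Meinhardt [DM].
3. The global critical chart of Kinjo–Masuda [KM], obtained from deformed Calabi–Yau completions of stable ∞-categories.

There are other approaches to parts of the result. Groechenig–Wyss–Ziegler [GWZ] treat the χ-independence in (1) by non-archimedean integration. For $N=\mathcal O\oplus K$, Maulik–Shen–Yin [MSY] treat coprime degrees by Fourier transforms and Springer theory. Davison–Hennecart–Kinjo–Schiffmann–Vasserot [DHKSV] treat $S\times\mathbb A^1$ for symplectic surfaces $S$, including $T^*C$, by cohomological Hall algebras. The last two results do not cover general $N$.

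### 1.3. What is new

We keep the reduction by vanishing cycles and replace each of the three theorems by a direct argument.

* **Section 3 replaces (1) and is the main new point.** The residue theorem and the smoothness of one map show that all supports meet the locus of integral spectral curves. Over that locus, χ-independence comes from twisting by a point of the spectral curve. No abelian fibrations, Tate modules or dimension bounds for Hitchin fibres are needed.
* **Section 4 replaces (2)** by one dimension count, the virtual smallness estimate of Meinhardt–Reineke [MR], which we prove in the form needed.
* **Section 5 replaces (3)** by a Čech computation. The d-critical structure has nonzero weight under scaling, so Euler's formula recovers it from Serre duality.

That generic residues force integral spectral curves is known; see [DGT, HMMS, MSY]. In [HMMS, MSY] it is used, together with smoothness of the residue map, to specialize to nilpotent residues. Here we use these facts to control supports for the singular moduli spaces, in every degree.

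We do not reprove the full support statement of [MS1], or the separate integrality theorem of [KK] and its consequence for Borel–Moore homology. They are not needed for the statements above.

## 2. Standard tools

We use the following general facts [BBD, Sa]; see [DM, §2] for the monodromic setting.

**(a) Decomposition theorem.** The proper direct image of an intersection complex is a direct sum of shifts of simple Hodge modules. Their irreducible supports are called its *supports*. A finite map $u$ sends a simple object with support $Z$ to a sum of simple objects with support $u(Z)$.

**(b) Vanishing cycles.** The functor $\varphi_f$ is perverse t-exact and commutes with proper direct image and smooth pullback. If $f$ is smooth, then $\varphi_f\mathbb Q=0$. If $Q$ is supported on $f^{-1}(0)$, then $\varphi_fQ=Q$ as a constructible complex.

**(c) Connected fibres.** If $u$ is smooth and surjective with connected fibres, then $Q\to{}^p\mathcal H^0(u_*u^*Q)$ is an isomorphism for every perverse sheaf $Q$ [BBD, 4.2.5]. The same therefore holds for mixed Hodge modules.

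We also use the classical GIT constructions of moduli spaces of twisted and parabolic Higgs bundles, and the properness of their Hitchin maps [Ni, Si, Yo]. The definition of $\varphi_{\mathfrak M_N^m}$ is recalled in §5.

From now on $D$ is a nonzero reduced effective divisor on $C$, and
$$L=K(D),\qquad \ell=\deg L,\qquad d=\ell r^2 .$$
For $L$-Higgs bundles $\mathcal E,\mathcal E'$, the groups $\operatorname{Ext}^i(\mathcal E,\mathcal E')$ are the hypercohomology of $\mathcal Hom(E,E')\to\mathcal Hom(E,E')\otimes L$. If both are semistable of the same slope, Serre duality and Riemann–Roch give
$$\operatorname{Ext}^2(\mathcal E,\mathcal E')=\operatorname{Hom}(\mathcal E',\mathcal E(-D))^\vee=0,\qquad \operatorname{ext}^1-\hom=\ell\operatorname{rk}E\operatorname{rk}E'. \tag{1}$$
So $\mathfrak M_L^m$ is smooth of dimension $d$, and the stable locus of $M_L^m$ is smooth of dimension $d+1$. Let $\mathrm{IC}_m$ be the intermediate extension of $\mathbb Q[d+1]$ from the stable locus. It is zero if that locus is empty.

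In §§3–4 we write $\mathfrak M,M,B$ for $\mathfrak M_L^m,M_L^m,B_L$.

## 3. χ-independence for logarithmic Higgs bundles

A point $a\in B$ determines a characteristic polynomial, hence a spectral curve $C_a\subset\operatorname{Tot}(L)$. Let $B^\circ\subset B$ be the open set where $C_a$ is integral.

**Proposition 3.1.** *Every support of $h_*\mathrm{IC}_m$ meets $B^\circ$.*

*Proof.* **Step 1: adding flags.** Consider $L$-Higgs bundles $(E,\theta)$ of rank $r$ and Euler characteristic $m$, with a full flag in $E_x$ preserved by $\operatorname{res}_x\theta$ for each $x\in D$. Choose small generic parabolic weights. Since they are generic, parabolic semistability equals parabolic stability. Since they are small,
$$(E,\theta)\text{ stable}\ \Longrightarrow\ \text{parabolically stable}\ \Longrightarrow\ (E,\theta)\text{ semistable}.$$
The moduli space $P$ of parabolically stable objects is quasi-projective and proper over $B$ [Yo]. So forgetting the flags gives a proper map $\nu:P\to M$. Its image contains the stable locus, because every matrix preserves a full flag.

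The flags order the eigenvalues of the residues. The residue theorem for $\operatorname{tr}\theta$ then gives a map
$$\operatorname{res}:P\to\mathfrak t=\Bigl\{(t_{x,j})_{x\in D,\,1\le j\le r}\ :\ \sum_{x,j}t_{x,j}=0\Bigr\}.$$

**Step 2: $P$ and $\operatorname{res}$ are smooth.** Let $\mathfrak b\subset\mathcal End\,E$ be the sheaf of endomorphisms preserving the flags. Let $\mathfrak n\subset\mathfrak b$ consist of those that are nilpotent at each point of $D$. Put
$$\mathcal D=[\mathfrak b\to\mathfrak b\otimes L],\qquad \mathcal D_0=[\mathfrak b\to\mathfrak n\otimes L],$$
in degrees $0,1$, with differential $[\theta,-]$. The complex $\mathcal D$ governs deformations of the parabolic Higgs bundle.

The trace pairing gives $\mathfrak b^\vee=\mathfrak n(D)$. Hence $\mathcal D_0$ is Serre self-dual, and $\mathcal D$ is Serre dual to $[\mathfrak n\to\mathfrak n\otimes L]$. A stable object has only scalar endomorphisms, and no nonzero scalar lies in $\mathfrak n$. Therefore
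$$\mathbb H^2(\mathcal D)=0,\qquad \mathbb H^2(\mathcal D_0)=\mathbb C.$$
The first equality shows that $P$ is smooth. The exact sequence
$$\mathbb H^1(\mathcal D)\xrightarrow{\ d\operatorname{res}\ }\mathbb C^{r\deg D}\to\mathbb H^2(\mathcal D_0)\to0$$
shows that the image of $d\operatorname{res}$ is a hyperplane, necessarily $\mathfrak t$. So $\operatorname{res}$ is smooth.

**Step 3: no support lies over a hyperplane of $\mathfrak t$.** Let $\widetilde B\subset B\times\mathfrak t$ consist of the pairs $(a,t)$ such that, for each $x\in D$, the numbers $t_{x,j}$ are the points of $C_a$ in the fibre $L_x=\mathbb C$, with multiplicity. The projection $\widetilde B\to B$ is finite, and $\rho=(h\nu,\operatorname{res}):P\to\widetilde B$ is proper.

For a nonzero linear form $\lambda$ on $\mathfrak t$, the function $\lambda\circ\operatorname{res}$ is smooth. By (b),
$$\varphi_\lambda(\rho_*\mathbb Q_P)=\rho_*\varphi_{\lambda\circ\operatorname{res}}\mathbb Q_P=0 .$$
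By (b) again, no nonzero summand of $\rho_*\mathbb Q_P$ is supported on $\{\lambda=0\}$.

**Step 4: non-integral curves lie over finitely many hyperplanes.** Let $(a,t)\in\widetilde B$ with $a\notin B^\circ$. Then $C_a$ contains an integral curve $C'$ of degree $r'$ over $C$, with $0<r'<r$. The trace along $C'\to C$ of the tautological section is a section of $K(D)$. Its residue at $x$ is $\sum_{j\in I_x}t_{x,j}$ for a set $I_x$ of size $r'$. The residue theorem gives
$$\sum_{x\in D}\sum_{j\in I_x}t_{x,j}=0.$$
The left side sums a nonempty proper subset of the coordinates, so it is a nonzero linear form on $\mathfrak t$. There are finitely many such forms.

**Conclusion.** Supports are irreducible. By Steps 3 and 4, every support of $\rho_*\mathbb Q_P$ therefore has a point over $B^\circ$. Since $\widetilde B\to B$ is finite, every support of $h_*\nu_*\mathbb Q_P$ meets $B^\circ$.

On a dense open subset of the stable locus, $R^0\nu_*\mathbb Q_P$ is a local system containing the constant one. By (a), $\mathrm{IC}_m[-d-1]$ is a summand of $\nu_*\mathbb Q_P$. The proposition follows. ∎

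**Theorem 3.2.** *For all $m,m'$ we have $h_*\mathrm{IC}_m\cong h_*\mathrm{IC}_{m'}$ as complexes of mixed Hodge modules on $B$.*

*Proof.* Let $j:B^\circ\to B$ be the inclusion and put $Q_m^i=j^*\,{}^p\mathcal H^i(h_*\mathrm{IC}_m)$. By (a) and Proposition 3.1,
$$h_*\mathrm{IC}_m\cong\bigoplus_i j_{!*}Q^i_m[-i].$$
So it suffices to show that $Q_m^i\cong Q_{m'}^i$.

A Higgs bundle over $a\in B^\circ$ is a torsion-free rank one sheaf on $C_a$, and is automatically stable. Thus $\mathrm{IC}_m=\mathbb Q[d+1]$ over $B^\circ$. Put
$$T=\{(a,y): a\in B^\circ,\ y\text{ a smooth point of }C_a\}.$$
The projection $u:T\to B^\circ$ is smooth and surjective with connected fibres.

On the spectral curve pulled back to $T$, the tautological point $y$ is a relative Cartier divisor of degree one. Tensoring by $\mathcal O((m'-m)y)$ gives an isomorphism
$$M_L^m\times_BT\cong M_L^{m'}\times_BT$$
over $T$. By base change, $u^*Q_m^i\cong u^*Q_{m'}^i$. Now apply (c). ∎

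## 4. The first perverse cohomology

**Proposition 4.1.** *For every regular function $G$ on $M$,*
$${}^p\mathcal H^1\bigl(p_*\varphi_{G\circ p}\mathbb Q_{\mathfrak M}[d]\bigr)\cong\varphi_G\,\mathrm{IC}_m .$$

*Proof.* As in [MR, DM], we approximate $p$ by a projective map. Here a *subobject* means a Higgs subbundle that is zero or has slope $m/r$.

**Step 1: framings.** Take $\mathcal O_C(1)$ sufficiently ample. The GIT construction gives $\mathfrak M=[R/\mathrm{GL}(W)]$, where $R$ parametrizes semistable Higgs bundles with an isomorphism $W\cong H^0(E(1))$, and $R\to M$ is a good quotient. For $n\ge\dim W$, the stack
$$\mathcal W=[(R\times W^n)/\mathrm{GL}(W)]$$
is a vector bundle over $\mathfrak M$ of rank $e=n\dim W$. It parametrizes objects with $n$ sections of $E(1)$. Let $F\subset\mathcal W$ be the locus where no proper subobject contains all the sections.

Apply King's criterion [Ki] for the character $\det$, over affine open subsets of $M$. A one-parameter subgroup has a limit at a point of $R\times W^n$ exactly when its weight filtration $W_{\ge j}$ comes from a filtration by subobjects and the sections lie in $W_{\ge0}$. At a point of $F$ this forces all weights to be nonnegative, so the point is stable. At any other point, a proper subobject contains the sections. Giving it weight $0$ and the quotient weight $-1$ destabilizes the point.

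Stabilizers on $F$ are trivial: if an automorphism $\sigma$ fixes the sections, then $\ker(\sigma-1)$ is a subobject containing them. Hence $F$ is a smooth variety of dimension $d+e$, projective over $(R\times W^n)/\!/\mathrm{GL}(W)$. This last quotient is $M$, since scalars fix $R$ and contract $W^n$. Write $q:F\to\mathfrak M$ and $\pi=pq:F\to M$.

**Step 2: approximation.** Let $v:\mathcal W\to\mathfrak M$ be the projection, and let $i$ be the inclusion of the complement of $F$. Tuples spanning $W$ lie in $F$. So the complement has codimension at least $c_n=n-\dim W+1$ in every fibre of $v$.

If a complex $Q$ on $\mathfrak M$ lies in ordinary degrees $\ge a$, then $i^!v^*Q=(vi)^!Q[-2e]$ lies in degrees $\ge a+2c_n$. Also $v_*v^*Q=Q$. By the localization triangle, $p_*Q\to\pi_*q^*Q$ is an isomorphism on ${}^p\mathcal H^1$ for $n\gg0$. Such approximations are also how the Hodge module structure on ${}^p\mathcal H^1(p_*Q)$ is defined [DM, KK].

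Since $q$ is smooth and $\pi$ is proper, (b) now gives, for $n\gg0$,
$${}^p\mathcal H^1\bigl(p_*\varphi_{G\circ p}\mathbb Q[d]\bigr)\cong\varphi_G\bigl({}^p\mathcal H^1(\pi_*\mathbb Q_F[d])\bigr).$$

**Step 3: ${}^p\mathcal H^1(\pi_*\mathbb Q_F[d])=\mathrm{IC}_m$.** Over the stable locus, $\pi$ is smooth with fibre $\mathbb P^{e-1}$, so the two sides agree there. By (a), it remains to exclude a summand whose support $Z$ consists of strictly semistable points.

Such a summand occurs in $\pi_*\mathbb Q_F$ in perverse degree $d+1$. By Verdier duality, its dual occurs in perverse degree $2(d+e)-(d+1)$. Taking the stalk at a general $z\in Z$ gives
$$d+2e-1\le\dim Z+2\dim\pi^{-1}(z). \tag{2}$$

Write $z=S_1\oplus\dots\oplus S_k$, with $k\ge2$ and $S_i$ stable of rank $r_i$. There are finitely many possible lists of ranks, so by (1),
$$\dim Z\le\sum_i(\ell r_i^2+1).$$
Every object over $z$ is an iterated extension of the $S_i$ in some order. For a fixed order, (1) shows that the stack of these filtered objects has dimension $\ell\sum_{i<j}r_ir_j-k$; the term $-k$ accounts for the automorphisms of the $S_i$. The map from this stack to $\mathfrak M$ is representable. Adding the sections gives
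$$\dim\pi^{-1}(z)\le e+\ell\sum_{i<j}r_ir_j-k .$$
So the right side of (2) is at most $d+2e-k$. This contradicts $k\ge2$. ∎

## 5. The critical chart

This section proves directly the part of the theorem of [KM] that we need.

### 5.1. Choice of $D$

Put $\delta(G)=\chi(G)-\frac mr\operatorname{rk}G$. There is a constant $c>0$, independent of $m$, such that $\delta(G)\le c$ for all $(E,\eta)\in\mathfrak M_N^m$ and all subsheaves $G\subset E$.

Indeed, embed $N$ in a sum of copies of a line bundle $A$ of positive degree. A nonzero proper term $E_i$ of the Harder–Narasimhan filtration of $E$ is not $\eta$-invariant, so $\operatorname{Hom}(E_i,(E/E_i)\otimes A)\ne0$. Consecutive Harder–Narasimhan slopes therefore differ by at most $\deg A$, and $c=r^2\deg A$ works.

Choose $D$ reduced and of degree so large that

* $\deg D\ge2c$;
* $N(D)$ is globally generated;
* $H^0\bigl((\operatorname{Sym}^{i-1}N)(-D)\bigr)=0$ for $1\le i\le r$.

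A general section of $N(D)$ vanishes nowhere, so it gives an exact sequence
$$0\to\mathcal O(-D)\to N\to L\to0,\qquad L=K(D). \tag{3}$$
The kernel of $\operatorname{Sym}^iN\to L^i$ is $(\operatorname{Sym}^{i-1}N)(-D)$. Hence the induced linear map $b:B_N\to B_L$ is injective.

For an $N$-Higgs field $\eta$, let $\theta$ be the induced $L$-Higgs field.

**Lemma 5.1.** *$(E,\eta)$ is semistable if and only if $(E,\theta)$ is.*

*Proof.* An $\eta$-invariant subbundle is $\theta$-invariant, which gives one direction. Suppose that $(E,\eta)$ is semistable and that $G$ is a $\theta$-invariant subbundle with $\delta(G)>0$. Then $\eta$ induces a nonzero map $u:G\to(E/G)(-D)$. Let $I$ be its image, and write $I(D)=G'/G$ with $G'\subset E$. Then
$$\delta(I)=\delta(G)-\delta(\ker u)>-c,\qquad \delta(I)+\deg D\le\delta(G')-\delta(G)<c .$$
This contradicts $\deg D\ge2c$. ∎

### 5.2. The function

Cover $C$ by two affine open sets $U_1,U_2$, with intersection $U_{12}$. Choose splittings $\sigma_i:L\to N$ of (3) over $U_i$, and put $\alpha=\sigma_2-\sigma_1\in\Gamma(U_{12},K\otimes L^{-2})$. Write $\int$ for the trace $H^1(C,K)\to\mathbb C$. Define a function on $\mathfrak M_L^m$ by
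$$f(E,\theta)=\tfrac12\int\alpha\operatorname{tr}\theta^2 .$$
Thus $f=g\circ h\circ p$ for a linear function $g$ on $B_L$ that does not depend on $m$.

**Lemma 5.2.** *The map $(E,\eta)\mapsto(E,\theta)$ identifies $\mathfrak M_N^m$ with the closed substack $\operatorname{Crit}(f)\subset\mathfrak M_L^m$.*

*Proof.* Let $x=(E,\theta)$ be a family in $\mathfrak M_L^m$ over an affine base. The Serre dual of its deformation complex is
$$\mathcal G=[\mathcal End\,E(-D)\xrightarrow{[\theta,-]}\mathcal End\,E\otimes K].$$
Consider a first-order deformation, with coefficients in any module, that changes $\theta$ by $\dot\theta_i$ on $U_i$. It changes $f$ by $\int\alpha\operatorname{tr}(\theta\dot\theta_1)$. So $x^*df\in\mathbb H^1(\mathcal G)$ is represented by the Čech cocycle $(\alpha\theta,0)$.

A lift of $\theta$ to an $N$-Higgs field has the form $\eta|_{U_i}=\sigma_i\theta+\psi_i$, with $\psi_i\in\Gamma(U_i,\mathcal End\,E(-D))$. The gluing condition and the equation $\eta\wedge\eta=0$ read
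$$\psi_1-\psi_2=\alpha\theta,\qquad[\theta,\psi_i]=0 .$$
These say that $(\alpha\theta,0)$ is the coboundary of $(\psi_1,\psi_2)$. So a lift exists exactly when $x^*df=0$.

The lift is unique because $\mathbb H^0(\mathcal G)=0$. This vanishing holds on each fibre by semistability, and hence in families by cohomology and base change. Lemma 5.1 matches the two semistability conditions. ∎

In particular $M_N^m\to M_L^m$ is a closed embedding, and $h:M_N^m\to B_N$ is proper.

### 5.3. The d-critical structure

We recall the definitions. The stack $\mathfrak M_N^m$ is the truncation of a derived stack with a $(-1)$-shifted symplectic form $\omega$ [PTVV, BD]. This form is natural in $X$ and linear in the volume form of $X$. Its underlying pairing is Serre duality on the tangent complex $\mathbb T=R\operatorname{Hom}_X(\mathcal E,\mathcal E)[1]$. By the Koszul resolution,
$$\mathbb T=R\Gamma\bigl(C,\mathcal End\,E\otimes\Lambda^\bullet N\bigr)[1],\qquad \langle a,a'\rangle\doteq\int\operatorname{tr}(a\wedge a'),$$
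with differential $[\eta,-]$ and the usual Čech deformation and obstruction classes. Here $\doteq$ means equality up to a universal nonzero constant, which absorbs sign conventions.

By the Darboux theorem [BBBJ, Theorems 2.10 and 3.18], the derived stack has smooth charts of the following form. The degree $0$ part is a smooth affine variety $U$ with étale coordinates $z_i$ and a function $H$. The degree $-1$ generators $y_i$ have differentials $\partial_iH$. The form $\omega$ pulls back to $\sum dz_i\,dy_i$. The *canonical d-critical structure* $s$ is given on the truncation $\operatorname{Crit}(H)$ of this chart by $H$ modulo $(\partial_iH)_i^2$.

More generally, a section of Joyce's sheaf $\mathcal S$ assigns to each smooth chart, embedded in a smooth $U$ with ideal $I$, a class $H\in\mathcal O_U/I^2$ with $dH\in I\Omega_U$. These classes are compatible with maps of charts. By Lemma 5.2, $f$ defines such a section $s_f$.

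**Lemma 5.3.** *We have $s\doteq s_f$.*

*Proof.* Let $A'\to A$ be a surjection of finitely generated $\mathbb C$-algebras with square-zero kernel $J$, and let $x=(E,\eta)\in\mathfrak M_N^m(A)$. Any section $s$ of $\mathcal S$ has a *value* $s(x,A')\in A'$. To define it, lift $x$ étale locally to a chart, lift further to $x'\in U(A')$, and take $H(x')$. This is independent of the choices, since $dH(x)=0$, $J^2=0$, and the charts are compatible.

Values are functorial in $A'\to A$. They determine the section, as one sees by taking $\mathcal O_U/I^2\to\mathcal O_U/I$. Choose a lift $(E',\theta')\in\mathfrak M_L^m(A')$ of $(E,\theta)$, using smoothness of $\mathfrak M_L^m$. Then $s_f(x,A')=f(E',\theta')$. We now compute the value of the canonical $s$.

*Step 1: a derivative formula.* Let $\operatorname{ob}\in H^1(x^*\mathbb T\otimes J)$ be the obstruction to lifting $x$ to $A'$. Let $x_\epsilon$ be a deformation of $x$ over $A[\epsilon]/(\epsilon^2)$, with class $v\in H^0(x^*\mathbb T)$.

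In a Darboux chart, $v$ is represented by some $\sum v_i\,\partial/\partial z_i$, and $\operatorname{ob}$ by $\sum\partial_iH(x')\,\partial/\partial y_i$. The coefficient of $\epsilon$ in $H(x'+\epsilon v)$ is $\sum v_i\,\partial_iH(x')$. Hence
$$\partial_\epsilon\,s(x_\epsilon,A'[\epsilon])\doteq\langle v,\operatorname{ob}\rangle. \tag{4}$$

*Step 2: Euler's formula.* Scaling the fibres of $X$ by $t\in\mathbb C^*$ multiplies the volume form by $t^2$. By naturality,
$$s((E,t\eta),A')=t^2s((E,\eta),A').$$
Both sides are Laurent polynomials in $t$, by functoriality applied to $A'[t^{\pm1}]\to A[t^{\pm1}]$. So we may substitute $t=1+\epsilon$. The class $v$ is then represented by the global section $\eta$, and (4) gives
$$s(x,A')\doteq\langle\eta,\operatorname{ob}\rangle .$$

*Step 3: the pairing.* Lift each $\psi_i$ to $\psi_i'\in\Gamma(U_i,\mathcal End\,E'(-D))$, and put $\eta_i'=\sigma_i\theta'+\psi_i'$. The class $\operatorname{ob}$ is represented by $(\eta_2'-\eta_1',\ \eta_i'\wedge\eta_i')$. Only the first component pairs with $\eta$, since $\Lambda^3N=0$.

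That component equals $\alpha\theta'+\psi_2'-\psi_1'$. It takes values in $\mathcal O(-D)\subset N$, so its wedge with $\eta$ depends only on $\theta$. Therefore
$$\langle\eta,\operatorname{ob}\rangle\doteq\int\operatorname{tr}\bigl(\theta'(\alpha\theta'+\psi_2'-\psi_1')\bigr)=2f(E',\theta').$$
The last equality holds because the terms containing $\psi_i'$ form a coboundary. ∎

Rescale $f$ and $g$ by this universal constant, so that $s=s_f$.

### 5.4. The orientation

The virtual canonical bundle is now the restriction of $K_{\mathfrak M_L^m}^{\otimes2}$. So $K_{\mathfrak M_L^m}$ defines an orientation.

**Lemma 5.4.** *This orientation is Calabi–Yau, and any two Calabi–Yau orientations of $\mathfrak M_N^m$ are isomorphic.*

*Proof.* The bundle $K_{\mathfrak M_L^m}$ is the ratio of $\det R\Gamma(\mathcal End\,E\otimes L)$ and $\det R\Gamma(\mathcal End\,E)$. Represent $L$ by a divisor and add or remove one point at a time. The ratio becomes a product of lines $\det(\operatorname{End}E_x)^{\pm1}$, each canonically trivial. This argument works for any line bundle in place of $L$.

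Two Calabi–Yau orientations differ by a unit $u$ on the reduced stack. This unit descends to $(M_N^m)_{\rm red}$. Since $h$ is proper, each orbit map $t\mapsto(E,t\eta)$ extends to $\mathbb A^1$ and sends $0$ into $h^{-1}(0)$. A unit on $\mathbb A^1$ is constant, so every value of $u$ is attained on the projective scheme $h^{-1}(0)$. Thus $u$ takes finitely many values. It is therefore locally constant and has a square root. ∎

The sheaf $\varphi_{\mathfrak M_N^m}$ is constructed in [BBBJ, §4] by gluing the vanishing cycle sheaves of critical charts along smooth pullbacks. On each chart it is twisted by the $\mu_2$-torsor that compares the orientation with the canonical bundle of the chart. For smooth charts of $\mathfrak M_L^m$ and our orientation, these torsors are canonically trivial. So the construction gives
$$\varphi_{\mathfrak M_N^m}\cong\varphi_f\,\mathbb Q_{\mathfrak M_L^m}[d]. \tag{5}$$

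## 6. Proofs of the main statements

**Proof of Theorem 1.** By (5) and Proposition 4.1, the direct image of $\mathcal B_m$ under the closed embedding $M_N^m\subset M_L^m$ is $\varphi_{g\circ h}\mathrm{IC}_m$. Since $h$ is proper,
$$b_*h_*\mathcal B_m\cong h_*\varphi_{g\circ h}\mathrm{IC}_m\cong\varphi_g(h_*\mathrm{IC}_m).$$
The right side is independent of $m$ by Theorem 3.2. Since $b$ is a closed embedding, applying $b^*$ proves the theorem. ∎

**Proof of Corollary 2.** Over a general point $x\in C$, the cycle $\gamma$ is a multiset of $r$ vectors in $N_x$. Its first $r$ power sums define a point $a(\gamma)\in B_N$. By Newton's identities, $a(\gamma)$ determines $\gamma$. On points we have $h=a\circ\mathrm{hc}$.

Let $\Gamma$ be the image of $(M_N^m)_{\rm red}$ under $(\mathrm{hc},h)$. Its two projections are proper and injective, so their direct image functors are t-exact and preserve stalks. Hence
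$${}^p\mathcal H^i(\mathrm{hc}_*\mathcal B_m)|_\gamma\cong{}^p\mathcal H^i(h_*\mathcal B_m)|_{a(\gamma)},$$
and Theorem 1 applies.

Toda's definition permits any Calabi–Yau orientation near $\gamma$ [To], so ours computes his local invariants. The global invariants are their integrals over the Chow variety with respect to the Euler characteristic. ∎

**Proof of Corollary 3.** Take $N=\mathcal O\oplus K$. An $N$-Higgs bundle is then a $K$-Higgs bundle with an endomorphism. Endomorphisms preserve Harder–Narasimhan filtrations, so forgetting the endomorphism preserves semistability. This gives a map $\tau:M_N^m\to M_K^m$ over the linear projection $\mathrm{pr}:B_N\to B_K$.

The orientation used in [KK] is the ratio of $\det R\Gamma(\mathcal End\,E\otimes K)$ and $\det R\Gamma(\mathcal End\,E)$. By Lemma 5.4 and its proof, it is isomorphic to ours. The sheaf $\mathcal{BPS}_{r,m}$ is defined there by
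$$\mathcal B_m=\iota_*(\mathcal{BPS}_{r,m}\boxtimes\mathbb Q_{\mathbb A^1}[1]),$$
where $\iota:M_K^m\times\mathbb A^1\to M_N^m$ adds a scalar endomorphism. Thus $\mathcal{BPS}_{r,m}=\tau_*\mathcal B_m[-1]$, which may equally serve as its definition. So
$$h_*\mathcal{BPS}_{r,m}=\mathrm{pr}_*h_*\mathcal B_m[-1]$$
is independent of $m$ by Theorem 1. Taking hypercohomology gives an isomorphism that preserves the Hodge structure and the perverse filtration.

Finally, suppose $\gcd(r,m)=1$. All objects are stable and have only scalar endomorphisms. So $\mathfrak M_N^m$ is a $\mathbb G_m$-gerbe over $M_K^m\times\mathbb A^1$. Since $M_K^m$ is smooth and symplectic, this stack is smooth with trivial canonical bundle. By Lemma 5.4, we may compute its vanishing cycle sheaf by regarding it as the critical locus of the zero function on itself. That sheaf is constant, so $\mathcal{BPS}_{r,m}=\mathbb Q[\dim M_K^m]$. ∎
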